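\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{problem*}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}


\title[Undecidable order and Engel problems]{A short construction of an automaton group with undecidable order and Engel problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

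\begin{abstract}
We give a short proof of Gillibert's theorem that some automaton group has undecidable order and Engel problems. With a two-symbol Turing machine we associate an automaton group on eight letters, generated by involutions. A configuration is represented by a product $ab$ with $a^2=b^2=\id$, where $a$ records the current instruction and $b$ is a point reflection recording the tape. This product has order $2^{k+1}$ if the machine halts after exactly $k$ steps, and infinite order if it never halts. The proof comes down to computing one square.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of two theorems of Gillibert~\cite{G2}. The first one, also proved by Bartholdi and Mitrofanov in \cite{BM}, settled a question of Grigorchuk, Nekrashevych, and Sushchanski\u{\i} \cite{GNS}.

\begin{theorem}\label{T:order}
In a suitable automaton group, no algorithm can tell the elements of finite order from those of infinite order.
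\end{theorem}

The second one settled a question of Bartholdi \cite{B}.

\begin{theorem}\label{T:Engel}
In the same group, no algorithm can tell, given $g$ and $h$, whether the sequence $[g,h],\ [[g,h],h],\ \dots$ reaches the identity. This remains true for a suitable fixed $h$.
\end{theorem}

As in \cite{G2}, both theorems come from a statement about an arbitrary Turing machine $M$. We construct an automaton group $G(M)$, an element $h$ and, effectively from each input word, an element $g$, so that the following are equivalent: $M$ halts on this input; $g$ has finite order; the order of $g$ is a power of $2$; $(g,h)$ is an Engel pair (Corollary~\ref{C:halting}).

\subsection*{The principle of the proof}

The two halves of the tape of $M$, read in binary, form a vector $v\in\Z^2$. Up to small corrections, one step of $M$ halves one coordinate and doubles the other. Equivalently, it divides one coordinate by $4$, then doubles the whole vector.

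Point reflections perform both operations. We read a word as a shuffle of two numbers written in base $4$, and let $b_v$ act on these numbers by $z\mapsto v-z$. When $b_v$ consumes a letter, it becomes a reflection $b_u$, where $u$ is $v$ with one coordinate divided by $4$. Doubling is the identity $b_ub_\gamma b_u=b_{2u-\gamma}$, in which $\gamma$ supplies the corrections.

For each instruction $s$ of $M$ we add a single state $a_s$, with $a_s^2=\id$. The product $a_sb_v$ exchanges the letters in pairs. Below one pair, its square acts, up to conjugacy, as the product attached to the next configuration. Below the other pairs, its square has order at most two. So each step of the computation contributes exactly one factor $2$ to the order.

\subsection*{The general context}

The word problem is decidable in every automaton group. \v Suni\'c and Ventura showed in \cite{SV} that the conjugacy problem need not be. Gillibert proved in \cite{G1} that the finiteness and order problems are undecidable for automaton semigroups. In the other direction, Bondarenko, Bondarenko, Sidki, and Zapata gave in \cite{BBSZ} an algorithm computing orders in groups generated by bounded automata.

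We know of two earlier proofs of Theorem~\ref{T:order}. Gillibert in \cite{G2} first replaces the Turing machine by a cellular automaton. He represents a configuration by means of a recursively built palindrome in the states of a Mealy automaton with eleven transition rules. He then develops a calculus of such words, and bounds the order from below and from above by separate arguments.

Bartholdi and Mitrofanov in \cite{BM} rely on Minsky's theorem that two-counter machines are universal, and represent a configuration by a word $sx^{2^m}y^{2^n}$. Their automaton is given by tables covering five types of instructions, on $28$ letters in the arXiv version, and it is analyzed through a graph of conjugacy classes. They also show that the group can be taken to be contracting, a refinement which is not part of \cite{G2} and which we do not address.

\subsection*{About this text}

Several of our ingredients are borrowed. Making one step of computation correspond to one squaring, making the unwanted branches end in involutions, and reaching the Engel problem through an element that inverts $g$ are all ideas of \cite{G2}. The commutator identity behind the last one is classical, and is also used in \cite{B}. Storing the memory in two integers that parametrize a group element is done in \cite{BM}. Computing an order from the sections of a power is standard, see \cite{BBSZ,BM}. Our reflections are a variant of the automata for affine maps of Brunner and Sidki \cite{BS}, see also \cite{SV}. The description of a Turing machine by instructions acting on two integers follows Cocke and Minsky \cite{CM}.

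What we contribute is the automaton of Section~\ref{S:construction}. It runs the Turing machine directly, with no cellular automaton or counter machine in between. It treats all non-halting instructions by one rule, and a single formula, \eqref{E:square}, gives both bounds on the order. Apart from the block coding of tape symbols, the only outside fact used in the proof is the undecidability of the halting problem.

\section{Basic concepts and notations}\label{S:basic}

We write $[g,h]=g^{-1}h^{-1}gh$, and we put $E_0(g,h)=g$ and $E_{n+1}(g,h)=[E_n(g,h),h]$. The pair $(g,h)$ is \emph{Engel} if $E_n(g,h)=\id$ for some $n\ge1$. The order of $g$, possibly infinite, is denoted by $\ord(g)$.

\begin{problem*}
Fix a finitely generated group, whose elements are given as words in the generators.
\begin{enumerate}
\item The \emph{order problem} asks whether a given element has finite order.
\item The \emph{Engel problem} asks whether a given pair is Engel.
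\end{enumerate}
\end{problem*}

Let $\Sigma$ be a finite alphabet, and let $\Aut\Sigma^*$ be the group of bijections of $\Sigma^*$ that preserve lengths and prefixes. It acts on the right. The \emph{section} of $g\in\Aut\Sigma^*$ at a letter $x$ is the element $g|_x\in\Aut\Sigma^*$ such that $(x\by)^g=x^g\,\by^{g|_x}$ for all $\by\in\Sigma^*$. We have
\begin{equation}\label{E:product}
(gh)|_x=g|_x\;h|_{x^g}\,.
\end{equation}
A finite set $A\subseteq\Aut\Sigma^*$ that contains the sections of its elements is the state set of an invertible \emph{Mealy automaton}: on reading $x$, the state $p$ outputs $x^p$ and passes to the state $p|_x$. The group generated by such a set is an \emph{automaton group}.

Our Turing machines are deterministic and have one two-way infinite tape, with symbols $0$ (the blank) and $1$. This is no restriction, since a larger alphabet can be coded by blocks of bits of a fixed length, the blank being coded by zeros (see Shannon \cite{Sh}). The two directions are $\sL$ and $\sR$, and $\bar d$ is the direction opposite to~$d$. We index vectors by directions, writing $v=(v_\sL,v_\sR)\in\Z^2$.

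Fix such a machine $M$. An \emph{instruction} is a pair $s$ consisting of a control state and a scanned bit. It is \emph{halting} if $M$ has no transition for it. Otherwise $M$ writes a bit $c(s)$, moves one cell in a direction $d(s)$, and enters a new control state. For $\varepsilon\in\set{0,1}$, we denote by $s_\varepsilon$ the instruction formed by this new state and the bit~$\varepsilon$. We also define $\gamma(s)\in\set{-1,1}^2$ by
\[
\gamma(s)_d=-1\,,\qquad \gamma(s)_{\bar d}=1-2c(s)\,,\qquad\text{where $d=d(s)$.}
\]

The tape always contains finitely many symbols $1$. Let $t_{d,i}$ be the bit at distance $i\ge1$ from the head in direction $d$. We write the \emph{configuration} of $M$ as $(s,v)$, where $s$ is the current instruction and
\[
v_d=1+\sum_{i\ge1}2^i\,t_{d,i}\,,\qquad\text{for $d\in\set{\sL,\sR}$.}
\]
Both coordinates of $v$ are odd. On an input word $\bt=t_1\dots t_n$, the machine starts in its initial control state, on the blank cell just to the left of $\bt$. Thus the initial configuration is $(s_*,v(\bt))$, where $s_*$ does not depend on $\bt$, and $v(\bt)=(1,\,1+\sum_i2^it_i)$.

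\begin{lemma}\label{L:step}
Let $(s,v)$ be a configuration with $s$ non-halting, and let $d=d(s)$. Write $v_d=1+2\varepsilon+4q$, with $\varepsilon\in\set{0,1}$ and $q\in\Z$, and let $u$ be obtained from $v$ by replacing $v_d$ with $q$. Then the next configuration is $(s_\varepsilon,\,2u-\gamma(s))$.
\end{lemma}

\begin{proof}
The head moves onto the bit $t_{d,1}=\varepsilon$. This bit is removed from side $d$, so $v_d$ becomes $1+2q$. The bit $c(s)$ is inserted on the other side, so $v_{\bar d}$ becomes $1+2c(s)+2(v_{\bar d}-1)=2v_{\bar d}-(1-2c(s))$.
\end{proof}

\section{Simulating Turing machines}\label{S:construction}

Our alphabet is $\Sigma=\set{\sL,\sR}\times\set{0,1,2,3}$. We say that the letter $(d,r)$ has \emph{side} $d$ and \emph{digit} $r$. We begin with the elements that represent the tape. They do not depend on $M$.

\begin{definition}
Let $\bx\in\Sigma^*$. For each side $d$, let $r_0,\dots,r_{k-1}$ be the digits of the letters of $\bx$ with side $d$, in order of appearance, and put
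\[
z_d=r_0+4r_1+\dots+4^{k-1}r_{k-1}\in\Z/4^k\Z\,.
\]
For $v\in\Z^2$, the \emph{reflection} $b_v$ keeps the side of every letter of $\bx$, and changes the digits so that each $z_d$ is replaced with $v_d-z_d$.
\end{definition}

The first $j$ digits of $v_d-z_d$ only depend on $v_d$ and on the first $j$ digits of $z_d$. Hence $b_v\in\Aut\Sigma^*$.

\begin{lemma}\label{L:reflections}
The following statements hold.
\begin{enumerate}
\item $b_v^2=\id$ and $b_ub_vb_w=b_{u-v+w}$, for all $u,v,w\in\Z^2$.
\item Let $v\in\Z^2$ and $(d,r)\in\Sigma$. Write $v_d=r+r'+4q$, with $r'\in\set{0,1,2,3}$ and $q\in\Z$, and let $u$ be obtained from $v$ by replacing $v_d$ with $q$. Then $b_v$ exchanges $(d,r)$ and $(d,r')$, and its section at both letters is $b_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$, we have $v-(v-z)=z$ and $w-(v-(u-z))=(u-v+w)-z$. For $(2)$, we have $v_d-(r+4z)=r'+4(q-z)$, and likewise with $r$ and $r'$ exchanged, while deleting a first letter of side $d$ does not affect $z_{\bar d}$.
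\end{proof}

We now define the elements that represent the instructions.

\begin{definition}
If $s$ is halting, put $a_s=\id$. Otherwise, $a_s$ fixes the first letter of every word, and its sections are
\begin{equation}\label{E:a}
a_s|_x=\begin{cases}
b_{\gamma(s)} &\text{if $x=(d(s),0)$,}\\
a_{s_\varepsilon} &\text{if $x=(d(s),1+2\varepsilon)$, with $\varepsilon\in\set{0,1}$,}\\
\id &\text{otherwise.}
\end{cases}
\end{equation}
This defines all the $a_s\in\Aut\Sigma^*$ simultaneously, by induction on the length of words. We denote by $G(M)$ the group generated by the finite set
\[
A=\set{\id}\cup\set{a_s\mid s\text{ is an instruction}}\cup\set{b_v\mid v\in\set{-1,0,1}^2}\,.
\]
\end{definition}

\begin{lemma}\label{L:automaton}
The following statements hold.
\begin{enumerate}
\item $A$ contains the sections of its elements, so $G(M)$ is an automaton group.
\item $p^2=\id$ for every $p\in A$.
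\item Every $b_v$ lies in $G(M)$, and a word representing it can be computed from $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v_d\in\set{-1,0,1}$ in Lemma~\ref{L:reflections}(2), then $q=\lfloor (v_d-r)/4\rfloor\in\set{-1,0}$. Together with \eqref{E:a}, this gives $(1)$.

We already know $(2)$ for reflections. Each $a_s^2$ fixes all letters, and by \eqref{E:product} each of its sections $(a_s|_x)^2$ is either trivial or equal to some $a_{s'}^2$. By induction on $n$, all the $a_s^2$ fix all words of length $n$.

Finally, Lemma~\ref{L:reflections}(1) gives $b_{(m,n)}=b_{(0,0)}\,(b_{(0,0)}b_{(1,0)})^m\,(b_{(0,0)}b_{(0,1)})^n$, whence~$(3)$.
\end{proof}

\section{The exact value of the order}\label{S:order}

We represent the configuration $(s,v)$ by the element $a_sb_v$ of $G(M)$. The next lemma compares the elements representing two successive configurations.

\begin{lemma}\label{L:double}
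Let $(s,v)$ be a configuration with $s$ non-halting, and let $(s',v')$ be the next configuration. Then $\ord(a_sb_v)=2\ord(a_{s'}b_{v'})$, where $2\cdot\infty=\infty$.
\end{lemma}

\begin{proof}
Set $g=a_sb_v$ and $g'=a_{s'}b_{v'}$. Since the coordinates of $v$ are odd, Lemma~\ref{L:reflections}(2) shows that $b_v$ exchanges the letters in four pairs $\set{x,y}$, where $x$ has an odd digit and $y$ an even one. So does $g$, because $a_s$ fixes every letter. In particular, no odd power of $g$ is trivial. For the same reason, no odd power of $g'$ is trivial.

Consider one of these pairs, and let $b_u$ be the common section of $b_v$ at $x$ and~$y$. Drawing the action on letters downwards and the passage to sections rightwards, we obtain the cross diagram
\[
\xymatrix@R=0.15cm@C=0.3cm{
 & x\ar[dd] & \\
a_s\ar[rr] & & a_s|_x\\
 & x\ar[dd] & \\
b_v\ar[rr] & & b_u\\
 & y\ar[dd] & \\
a_s\ar[rr] & & a_s|_y\\
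 & y\ar[dd] & \\
b_v\ar[rr] & & b_u\\
 & x &
}
\]
and a similar one starting from $y$. That is, by \eqref{E:product},
\begin{equation}\label{E:square}
g^2|_x=(a_s|_x\,b_u)(a_s|_y\,b_u)\,,
\end{equation}
and $g^2|_y$ is the product of the same two factors in the other order, hence is conjugate to $g^2|_x$. There are two cases.

If $y\ne(d(s),0)$, then $a_s|_y=\id$ by \eqref{E:a}, as the digit of $y$ is even. The two factors $b_u$ cancel, so $g^2|_x=a_s|_x$. This element of $A$ has order at most two, by Lemma~\ref{L:automaton}.

If $y=(d(s),0)$, then Lemma~\ref{L:reflections}(2) shows that $x=(d(s),1+2\varepsilon)$, where $\varepsilon$ and $u$ are exactly as in Lemma~\ref{L:step}. Using \eqref{E:a}, Lemma~\ref{L:reflections}(1), and Lemma~\ref{L:step} in turn, we find
\[
g^2|_x=a_{s_\varepsilon}\,b_u\,b_{\gamma(s)}\,b_u=a_{s_\varepsilon}\,b_{2u-\gamma(s)}=g'\,.
\]

As $g^2$ fixes every letter, $g^{2n}$ is trivial if and only if the $n$th powers of the eight sections of $g^2$ are trivial. Two of these sections are conjugate to $g'$, and the other six have order at most two. Since $(g')^n=\id$ forces $n$ to be even, we conclude that $g^{2n}=\id$ if and only if $(g')^n=\id$. The lemma follows, as the odd powers of $g$ are nontrivial.
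\end{proof}

We can now read the running time of $M$ from the order.

\begin{theorem}\label{T:time}
Let $(s,v)$ be a configuration. If $M$, started from $(s,v)$, halts after exactly $k$ steps, then $a_sb_v$ has order $2^{k+1}$. If $M$ never halts, then $a_sb_v$ has infinite order.
\end{theorem}

\begin{proof}
If $M$ reaches $(s',v')$ after $k$ steps, then $\ord(a_sb_v)=2^k\ord(a_{s'}b_{v'})$ by Lemma~\ref{L:double}. When $s'$ is halting, $a_{s'}b_{v'}=b_{v'}$ has order two. When $M$ never halts, we obtain $\ord(a_sb_v)\ge2^k$ for every $k$.
\end{proof}

\begin{corollary}\label{C:halting}
Set $h=a_{s_*}$. For an input word $\bt$, set $g=a_{s_*}b_{v(\bt)}$. Then $E_n(g,h)=g^{(-2)^n}$ for all $n\ge0$, and the following are equivalent:
\begin{enumerate}
\item $M$ halts on $\bt$.
\item $g$ has finite order.
\item The order of $g$ is a power of $2$.
\item $(g,h)$ is an Engel pair.
\end{enumerate}
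\end{corollary}

\begin{proof}
Conditions $(1)$--$(3)$ are equivalent by Theorem~\ref{T:time}. As $h^2=b_{v(\bt)}^2=\id$, we have $h^{-1}gh=b_{v(\bt)}h=g^{-1}$. Hence $[g^m,h]=g^{-2m}$ for every integer $m$. The formula for $E_n(g,h)$ follows by induction, and it shows that $(3)$ and $(4)$ are equivalent.
\end{proof}

\section{Simulation of a universal machine}\label{S:universal}

It remains to choose $M$. The following statement contains Theorems~\ref{T:order} and~\ref{T:Engel}.

\begin{theorem}\label{T:main}
Some automaton group on eight letters has an undecidable order problem and an undecidable Engel problem, the latter even with a fixed second argument.
\end{theorem}

\begin{proof}
Let $M$ be a machine for which the set of input words leading to a halt is undecidable, for instance a universal machine (Turing \cite{T}). By Lemma~\ref{L:automaton}, $G(M)$ is an automaton group, and a word representing $g=a_{s_*}b_{v(\bt)}$ can be computed from~$\bt$. By Corollary~\ref{C:halting}, deciding whether $g$ has finite order, or whether $(g,a_{s_*})$ is Engel, amounts to deciding whether $M$ halts on $\bt$.
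\end{proof}

\begin{remark}
If $M$ has $N$ non-halting instructions, then our automaton has at most $N+10$ states. Moreover, our convention on inputs only serves to fix $h$: the proof of Corollary~\ref{C:halting} applies to any configuration $(s,v)$, with $g=a_sb_v$ and $h=a_s$. Neary and Woods constructed in \cite{NW} a universal machine with $15$ states and two symbols, so that $N\le29$. It yields an automaton with $8$ letters and at most $39$ states whose group has undecidable order and Engel problems. By comparison, the main automaton of \cite{G2} has $30$ letters and $421$ states, and the variants outlined there have $22$ letters and $77$ states, or $26$ letters and $72$ states.
\end{remark}

We end by observing that two letters suffice.

\begin{corollary}
Theorem~\ref{T:main} also holds for an automaton group on two letters.
\end{corollary}

\begin{proof}
Identify $\set{\sL,\sR}$ with $\set{0,1}$, and code the letter $(d,r_0+2r_1)$ by the block of three bits $d\,r_0\,r_1$. A state $p\in A$ keeps the side of a letter, and the parity of its output digit only depends on $d$ and $r_0$. So $p$ permutes the eight blocks in a way that preserves prefixes. Hence it can be executed bit by bit by an invertible Mealy automaton, whose state consists of an element of $A$ and of the part of the current block already read. The states in which this part is empty generate a copy of $G(M)$, and the answers to both problems are the same in a subgroup as in the whole group.
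\end{proof}

\end{document}
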